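\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Discrepancy and zeros of the Lerch zeta-function]
{Discrepancy and zeros of the Lerch zeta-function with a generic or algebraic parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost all $\alpha$, we prove that the distribution of $L(\lambda,\alpha,\sigma+it)$ on $0\le t\le T$ has discrepancy $O((\log T)^{1/2-2\sigma+\epsilon})$ if $1/2<\sigma\le1$, and $O((\log T)^{-3\sigma/2+\epsilon})$ if $\sigma\ge1$.
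Mine had obtained the saving $(\log T)^{-1/4+\epsilon}$.
We also sharpen his formula for the number of zeros, and extend both results, with smaller exponents, to every algebraic irrational $\alpha$.
The main new tool is a sharp metric lower bound for linear forms in a growing number of the logarithms $\log(n+\alpha)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\subsection{Value-distribution of the Riemann zeta-function}
Write $s=\sigma+it$.
By the work of Bohr and Jessen \cite{BJ}, the values $\log\zeta(\sigma+it)$ with $0\le t\le T$ have a limit distribution for each $\sigma>1/2$.
Borchsenius and Jessen \cite{BoJ} showed that, for $a\ne0$ and $1/2<\sigma_1<\sigma_2<1$, the equation $\zeta(s)=a$ has $CT+o(T)$ solutions with $\sigma_1<\sigma<\sigma_2$ and $0<t<T$.
Lamzouri, Lester and Radziwi{\l\l} \cite{LLR} gave error terms in these two theorems.
Inside the critical strip they are, respectively,
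\begin{equation}\label{LLR}
O\left((\log T)^{-\sigma}\right)
\quad\text{and}\quad
O\left(T(\log T)^{-\sigma_1/2}\log\log T\right).
\end{equation}

\subsection{Hurwitz and Lerch zeta-functions}
For $\lambda\in\R$ and $0<\alpha<1$, let
\[
L(s)=L(\lambda,\alpha,s)=\sum_{n=0}^\infty\frac{e^{2\pi i\lambda n}}{(n+\alpha)^s},
\]
continued meromorphically from $\sigma>1$.
The case $\lambda\in\Z$ is the Hurwitz zeta-function.
Let $P_{\sigma,T}$ be the distribution of $L(\sigma+it)$ for $t$ uniform in $[0,T]$.
Garunk\v{s}tis and Laurin\v{c}ikas \cite{GL} proved that it has a weak limit $P_\sigma$ when $\sigma>1/2$.
We put
\[
D_\sigma(T)=\sup_R|P_{\sigma,T}(R)-P_\sigma(R)|,
\]
where $R$ ranges over the rectangles with sides parallel to the axes.
We denote by $N_a(T,\sigma_1,\sigma_2)$ the number of solutions of $L(s)=a$, with multiplicity, in $\sigma_1<\sigma<\sigma_2$, $0<t<T$.

Rates of convergence depend on the linear forms
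\[
\Lambda_m=\Lambda_m(\alpha)=\sum_{0\le n<N}m_n\log(n+\alpha),\qquad m\in\Z^N.
\]
We write $|m|$ for the Euclidean norm and $\|m\|_1=\sum|m_n|$.
Mine \cite{Mine} introduced the set $\mathfrak S$ of those $\alpha$ for which $|\Lambda_m|\ge N^{-C(\alpha)\|m\|_1^2}$ for all large $N$ and all $m\ne0$.
He showed that $\mathfrak S$ has full measure and proved the following.

\begin{theorem}[Mine]\label{tM}
Let $\alpha\in\mathfrak S$ and $\sigma>1/2$.
Then $P_\sigma$ has a smooth density, and
\[
P_{\sigma,T}(R)-P_\sigma(R)\ll(1+\operatorname{area}R)(\log T)^{-1/4+\epsilon}
\]
if the sides of $R$ exceed $(\log T)^{-1/4+\epsilon}$.
For $1/2<\sigma_1<\sigma_2$, one has $N_0(T,\sigma_1,\sigma_2)=CT+O(T(\log T)^{-A})$ with an absolute $A>0$.
\end{theorem}

The value of $A$ produced in \cite{Mine} is below $1/96$.
For algebraic $\alpha$, the numbers $\log(n+\alpha)$ may be linearly dependent over $\mathbb Q$.
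In that case Mine \cite{Mine2} identified $P_\sigma$, for the Hurwitz zeta-function, as the law of a random series.
We know of no earlier rate of convergence covering all algebraic irrational $\alpha$.

\subsection{Statements of results}

\begin{defin}
For $\nu>1$, let $\mathfrak S_\nu$ be the set of $\alpha\in(0,1)$ for which there is a constant $C$ such that
\begin{equation}\label{type}
|\Lambda_m(\alpha)|\ge\exp\left(-C(\|m\|_1\log N)^\nu\right)
\end{equation}
for all $N\ge2$ and all non-zero $m\in\Z^N$.
\end{defin}

Thus $\mathfrak S\subset\mathfrak S_2$.
In Section \ref{s2} we construct a set $\mathfrak A\subset(0,1)$ of measure one, which does not depend on $\lambda$ or $\sigma$.
We consider three cases, each with an exponent $\tau(\sigma)$:
\[
\begin{array}{lll}
\text{(A)}&\alpha\in\mathfrak A,&\tau(\sigma)=\min\{(4\sigma-1)/3,\ \sigma\};\\[2pt]
\text{(B)}&\alpha\in\mathfrak S_\nu,&\tau(\sigma)=\min\{\sigma,1\}/\nu;\\[2pt]
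\text{(C)}&\alpha\text{ is algebraic irrational},&\tau(\sigma)=\min\{2\sigma-1,\ 1\}.
\end{array}
\]

\begin{theorem}\label{tD}
Let $\lambda\in\R$, $\sigma>1/2$ and $\epsilon>0$.
In each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)}, the measure $P_\sigma$ has a density $M_\sigma$ in the Schwartz space, and
\[
D_\sigma(T)\ll(\log T)^{-\frac32\tau(\sigma)+\epsilon}.
\]
\end{theorem}

\begin{theorem}\label{tZ}
Let $\lambda\in\R$, $a\in\C$, $1/2<\sigma_1<\sigma_2$ and $\epsilon>0$.
In each of the three cases, $\varphi_a(\sigma)=\int_\C\log|w-a|\,dP_\sigma(w)$ is a smooth function of $\sigma>1/2$, and
\[
N_a(T,\sigma_1,\sigma_2)=\frac{\varphi_a'(\sigma_2)-\varphi_a'(\sigma_1)}{2\pi}\,T+O\left(T(\log T)^{-\tau(\sigma_1)+\epsilon}\right).
\]
\end{theorem}

For almost all $\alpha$, the exponents in the critical strip are therefore $2\sigma-1/2$ and $(4\sigma_1-1)/3$.
They exceed those of Theorem \ref{tM}, and also those in \eqref{LLR}.
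For every $\alpha\in\mathfrak S$, case (B) gives the exponents $3\sigma/4$ and $\sigma_1/2$ there.
No restriction on the size of the rectangles remains.

Case (A) rests on the following result.

\begin{theorem}\label{tL}
There is an absolute constant $C_0$ such that, for almost all $\alpha\in(0,1)$ and all $K\ge K_0(\alpha)$,
\[
|\Lambda_m(\alpha)|>\exp\left(-C_0K(\log K)^2\right)
\]
for every non-zero $m\in\Z^K$ with $|m|\le\exp((\log K)^2)$.
\end{theorem}

By the box principle this is false for $C_0<1$, so only the constant can be improved.
For comparison, the definition of $\mathfrak S$ gives only $\exp(-CK^2\log K)$ for coefficients $\pm1$.

Some hypothesis on $\alpha$ is necessary in Theorem \ref{tD}.

\begin{proposition}\label{pN}
Fix $\lambda\in\R$, $\sigma>1/2$ and a positive function $\psi(T)\to0$.
The transcendental $\alpha$ with $D_\sigma(T)=O(\psi(T))$ form a meagre subset of $(0,1)$.
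\end{proposition}

We do not claim that the exponents in Theorems \ref{tD} and \ref{tZ} are optimal, and we have not obtained a saving of a power of $T$.
One could take $\tau(\sigma)=\sigma$ throughout case (A) if $\mathfrak S_\nu$ had full measure for all $\nu>1$, but we prove this only for $\nu\ge3/2$.

\vspace{\baselineskip}

The paper is organized as follows.
Section \ref{s2} contains the Diophantine results, including Theorem \ref{tL}.
The density function is constructed in Section \ref{s3}.
In Section \ref{s4} we compare the pair $(L,L')$ with its random model down to the scale $(\log T)^{-\tau(\sigma)+\epsilon}$.
Theorem \ref{tD} is proved in Section \ref{s5}, where the factor $3/2$ comes from an integration by parts in $t$.
Theorem \ref{tZ} is proved in Section \ref{s6}, and Proposition \ref{pN} in the appendix.

From Section \ref{s3} on, $A$ is an arbitrarily large constant and $\epsilon$ an arbitrarily small one.
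Implied constants may depend on these and on $\lambda,\alpha,a$.
They are uniform for $\sigma$ in compact subsets of $(1/2,\infty)$.

\section{Preliminaries on linear forms}\label{s2}

\subsection{The sets $\mathfrak S_\nu$}
For non-zero $m\in\Z^N$ with $\|m\|_1=k$, put
\[
R_m(z)=\prod_{m_n>0}(z+n)^{m_n}-\prod_{m_n<0}(z+n)^{-m_n}.
\]
This is a non-zero integer polynomial of degree at most $k$ and length at most $2N^k$, and
\begin{equation}\label{Rm}
|\Lambda_m(\alpha)|\ge N^{-k}|R_m(\alpha)|.
\end{equation}
Hence every $\alpha$ of finite transcendence type lies in some $\mathfrak S_\nu$.
If $\alpha$ is algebraic, Liouville's inequality gives \eqref{type} with $\nu=1$ whenever $\Lambda_m\ne0$.
The next proof uses discriminants, as is customary in metric transcendence theory.

\begin{lemma}\label{l32}
Almost all $\alpha\in(0,1)$ lie in $\mathfrak S_{3/2}$.
\end{lemma}

\begin{proof}
For an integer $u\ge1$, let $\mathcal F_u$ be the set of $R_m$ with $(2N+1)^k\le e^u$.
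It has at most $ue^u$ members.
For $Q\in\Z[z]$, let $s(Q)$ be the degree plus the logarithm of the Mahler measure.
This is additive on products and at most $2u$ on $\mathcal F_u$.
There are $e^{O(s^2)}$ polynomials with $s(Q)\le s$.

Let $Q$ be a non-constant irreducible factor of a member of $\mathcal F_u$, and put $s=s(Q)$.
Order its roots $\beta_j$ by increasing distance from $\alpha$, and put $x_j=\log^+(1/|\alpha-\beta_j|)$.
Applying the Borel--Cantelli lemma to each of the two counts above, we obtain for almost all $\alpha$ the bound $x_1\ll_\alpha\min(u,s^2)$, uniformly in $u$ and $Q$.
For $i<j$,
\[
|\beta_i-\beta_j|\le2e^{-x_j}\max(1,|\beta_i|)\max(1,|\beta_j|).
\]
As the discriminant is a non-zero integer, $\sum_j(j-1)x_j\le s^2$.
With $r=\lceil s/\sqrt u\rceil$, we get
\[
-\log|Q(\alpha)|\le\sum_jx_j\le rx_1+s^2/r\ll_\alpha s\sqrt u.
\]
Summing over the factors gives $-\log|R_m(\alpha)|\le C(\alpha)u^{3/2}$, and \eqref{Rm} applies.
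\end{proof}

\subsection{Subspaces of small codimension}
In this subsection and the next, $K$ is large and implied constants are absolute.
Let $S\subset\{0,1,\dots,K^2\}$ have $K$ elements.
For $\bv\in\R^S$, put
\[
F_\bv(z)=\prod_{n\in S}(z+n)\sum_{n\in S}\frac{v_n}{z+n}.
\]
The map $\bv\mapsto F_\bv$ is injective, and $\deg F_\bv<K$.
For a subspace $V\ne0$ of $\R^S$, define
\[
\|V\|_{\alpha,r}=\max\{|F_\bv(z)|:\bv\in V,\ |\bv|=1,\ z\in\C,\ |z-\alpha|\le r\}.
\]
Bernstein's inequality gives
\begin{equation}\label{Bern}
\|V\|_{\alpha,r}\le(r/r')^K\|V\|_{\alpha,r'}\qquad(0<r'\le r).
\end{equation}
At most points, the exponent $K$ can be replaced by a codimension.

\begin{lemma}\label{lcod}
For each subspace $U\subset\R^S$ there is a set $Z(U)\subset\C$ of at most $K^5$ points with the following property.
If $\alpha\in\R$ and $\dist(\alpha,Z(U))\ge K^6r$, then every non-zero subspace $V\subset U$ of codimension $c$ in $U$ satisfies
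\[
\|V\|_{\alpha,r}\le K^2(r/r')^c\|V\|_{\alpha,r'}\qquad(0<r'\le r).
\]
\end{lemma}

\begin{proof}
Let $d=\dim U$, and let $p$ be the polynomial with coefficients in $U$ such that $F_\bv=\langle\bv,p\rangle$ for $\bv\in U$.
For $1\le i\le d$, the polynomial $\omega_i=p\wedge p'\wedge\dots\wedge p^{(i-1)}$ has degree less than $K^2$.
It is non-zero, since linearly independent polynomials have non-zero Wronskian.
In an orthonormal basis of the span of its coefficients, $\omega_i$ has at most $K^2$ coordinates.
Let $Z(U)$ consist of the zeros of all these coordinates, for all $i$.
On the disc $|z-\alpha|\le R=K^2r$ we then have
\begin{equation}\label{omega}
|\omega_i(z)-\omega_i(\alpha)|\ll K^{-2}|\omega_i(\alpha)|.
\end{equation}

Let $\be_0,\dots,\be_{d-1}$ be the Gram--Schmidt orthonormalization of $p(\alpha),p'(\alpha),\dots$.
Then $f_i=F_{\be_i}=g_i(z-\alpha)^i+\cdots$ with $g_i>0$.
The Wronskian $W_i=W(f_0,\dots,f_{i-1})$ is the coordinate of $\omega_i$ in the direction of $\omega_i(\alpha)$.
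Hence $W_i(z)=W_i(\alpha)(1+O(K^{-2}))$ on the disc.
Put $W_0=1$.
For fixed $i$, the functions $G_l=W(f_0,\dots,f_{l-1},f_i)/W_{l+1}$ satisfy $G_0=f_i/W_1$, $G_i=1$ and, by Jacobi's identity,
\[
G_l'=\frac{W_lW_{l+2}}{W_{l+1}^2}\,G_{l+1},\qquad G_l(\alpha)=0\qquad(0\le l<i).
\]
Integrating $i$ times, we find $f_i(z)=g_i(z-\alpha)^i(1+O(K^{-1}))$ on the disc.
By Schwarz's lemma, the relative error is $O(K^{-3})$ for $|z-\alpha|\le r$.
Thus, for $\bv=\sum\gamma_i\be_i$ and $\rho\le r$,
\begin{equation}\label{mu}
\tfrac12\max_i|\gamma_i|g_i\rho^i\le\max_{|z-\alpha|\le\rho}|F_\bv(z)|\le2K\max_i|\gamma_i|g_i\rho^i.
\end{equation}

For $i\le d-2$, the coordinate $W(f_0,\dots,f_{i-1},f_{i+1})$ of $\omega_{i+1}$ vanishes at $\alpha$.
Its derivative there is $(i+1)W_{i+1}(\alpha)g_{i+1}/g_i$.
Cauchy's estimate and \eqref{omega} give $g_{i+1}R\le g_i$, so $g_ir^i$ decreases with $i$.
For unit vectors and $\rho=r$, the terms with $i>c$ in \eqref{mu} are therefore at most $g_cr^c$.
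On the other hand, $V$ contains a unit vector in the span of $\be_0,\dots,\be_c$, and this vector has a term of size at least $g_cr^c/\sqrt K$.
Consequently
\[
\|V\|_{\alpha,r}\le2K^{3/2}\max_{\bv\in V,\,|\bv|=1}\ \max_{i\le c}|\gamma_i|g_ir^i\le4K^{3/2}(r/r')^c\|V\|_{\alpha,r'}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{tL}}
Put $B=\exp((\log K)^2)$ and $\eta_K=B^{-C_0K}$, where $C_0$ is a large absolute constant.
Theorem \ref{tL} follows from the next proposition by the Borel--Cantelli lemma.

\begin{proposition}\label{pL}
Let $S$ be as above.
Outside a set of $\alpha\in(0,1)$ of measure at most $K^{-3}$, we have $|\Lambda_m(\alpha)|>\eta_K$ for all non-zero $m\in\Z^S$ with $|m|\le B$.
\end{proposition}

The idea of following all sublattices through a sequence of shrinking intervals comes from Kleinbock and Margulis \cite{KM}.
Lemma \ref{lcod} is what controls the loss as the dimension grows.

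\begin{proof}
\emph{Step 1: the exceptional set.}
Put $\Delta=24\log K$ and $r_j=e^{-j\Delta}$ for $0\le j\le K^2$.
Let $\alpha_j$ be the largest multiple of $r_j/K$ not exceeding $\alpha$.
By Bernstein's inequality, the maxima of $|F_\bv|$ on the discs of radius $r_j$ about $\alpha$ and $\alpha_j$ differ by a factor at most $e$.
For an integer $y$ with $|y|\le K^4$, let $U_j(y)$ be the span of the $m\in\Z^S$ with
\[
|m|\le B,\qquad\max_{|z-\alpha_j|\le r_j}|F_m(z)|\le Be^y.
\]
We discard $\alpha$ if $\dist(\alpha,Z(U_j(y)))<K^6r_{j+1}$ for some $j<K^2$ and some $y$.
Since $U_j(y)$ depends on $\alpha$ only through $\alpha_j$, the measure discarded is
\[
\ll\sum_{j<K^2}\frac K{r_j}\cdot K^4\cdot K^5\cdot K^6r_{j+1}=K^{-6}.
\]
Fix one of the remaining $\alpha$, and write $\|V\|_j=\|V\|_{\alpha,r_j}$.

\emph{Step 2: a potential.}
Call $V\ne0$ \emph{admissible} if it is spanned by integer vectors of length at most $B$.
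Let $H(V)\ge1$ be the covolume of $V\cap\Z^S$ in $V$.
With $h=\lceil3\log K\rceil$ and $\theta=\log B+1+2h\Delta$, define
\[
\phi_j(V)=\log H(V)+\log\|V\|_j-\theta\dim V,
\]
and let $\phi_j$ be its minimum over the admissible $V$.
A non-zero integer polynomial has maximum modulus at least $1$ on any disc of radius $1$.
So $\|V\|_0\ge1/B$, while trivially $\|V\|_0\le K^{3K}$.
By \eqref{Bern}, we get $|\log\|V\|_j|\le K^4-2$ for all $j\le K^2$.
We also get $\phi_j\ge-C_1K\log B$ for $j\le h$, with an absolute $C_1\ge1$.

\emph{Step 3: the potential decreases slowly.}
Let $h<j\le K^2$, and let $V$ attain $\phi_j$.
Put $D_i=\log(\|V\|_i/\|V\|_j)$, so that $D_{j-h}\le hK\Delta$.
For $j-h\le i<j$, take $y=\lceil\log\|V\|_i\rceil+1$ and $U=U_i(y)$.
Then $U$ is admissible and contains $V$.
Let $c$ be the codimension of $V$ in $U$, and choose vectors $m_1,\dots,m_c$ from the definition of $U_i(y)$ which span $U$ modulo $V$.

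Let $w$ be the wedge product of a basis of $V\cap\Z^S$, and put $w'=w\wedge m_1\wedge\dots\wedge m_c$.
Then $|w|=H(V)$ and $|w'|\ge H(U)$.
Consider a functional $\ell(\bv)=\RE(\zeta F_\bv(z))$ with $|\zeta|=1$ and $|z-\alpha|\le r_j$.
Its norm on $V$ is at most $e^{y+1}$, and $|\ell(m_l)|\le Be^{y+1}$.
The contraction of $w'$ with $\ell$ has length $|w'|\,\|\ell|_U\|$.
Expanding it by Leibniz's rule and maximizing over $\ell$, we obtain
\[
H(U)\|U\|_j\le(c+1)B^cH(V)e^{y+1}\le(eB)^cH(V)e^3\|V\|_i.
\]
Since $\phi_j(U)\ge\phi_j(V)$, this gives $2h\Delta c\le D_i+3$.
Lemma \ref{lcod}, with $r=r_{i+1}$ and $r'=r_j$, now yields
\[
D_{i+1}\le2\log K+ch\Delta\le2\log K+\tfrac12(D_i+3).
\]
Iterating, we find $D_{j-1}\le2^{1-h}hK\Delta+4\log K+3\le\Delta/4$.
Thus $\phi_{j-1}\le\phi_{j-1}(V)\le\phi_j+\Delta/4$, and
\begin{equation}\label{phi}
\phi_j\ge-C_1K\log B-j\Delta/4\qquad(0\le j\le K^2).
\end{equation}

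\emph{Step 4: conclusion.}
Let $m\in\Z^S$ with $0<|m|\le B$.
Applying \eqref{phi} to $V=\R m$, we get
\[
\max_{|z-\alpha|\le r_j}|F_m(z)|\ge B^{-C_1K}r_j^{1/4}.
\]
On this disc, $|F_m(z)-F_m(\alpha)|\le BK^{3K}r_j$.
We take the least $j$ with $r_j\le B^{-3C_1K}$, which is $O(K\log K)$.
It follows that $|F_m(\alpha)|\ge B^{-O(K)}$, and hence $|\Lambda_m'(\alpha)|\ge B^{-C_2K}$ with an absolute $C_2$.

The function $\Lambda_m$ has at most $K$ intervals of monotonicity in $(0,1)$.
So the set where $|\Lambda_m|\le\eta_K$ and $|\Lambda_m'|\ge B^{-C_2K}$ has measure at most $2K\eta_KB^{C_2K}$.
There are at most $(3B)^K$ vectors $m$, and the choice $C_0=C_2+2$ completes the proof.
\end{proof}

\subsection{Counting small linear forms}
We also need information on more than $K$ logarithms at once.
Put $p_n=K/(n(\log K)^2)$ for $K\le n\le K^2$.

\begin{proposition}\label{pW}
For almost all $\alpha$ and all $K\ge K_0(\alpha)$, we have
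\[
\sum_m\prod_np_n^{|m_n|}\le3,
\]
where $m=(m_n)_{K\le n\le K^2}$ has entries in $\{0,\pm1\}$ and $|\Lambda_m(\alpha)|\le\eta_K/2$.
\end{proposition}

The passage from random subsets to a weighted count is modelled on Samorodnitsky's inequality for linear codes \cite{Sam}.

\begin{proof}
Call a non-zero integer vector $m$ a \emph{near-relation} if $|m_n|\le2$ for all $n$ and $|\Lambda_m(\alpha)|\le\eta_K$.
For a set $S$ of integers in $[K,K^2]$, let $g(S)$ be the least number of elements whose deletion leaves a set supporting no near-relation.
Adding one element to $S$ increases $g$ by $0$ or $1$.
A vector in our sum with support in $S$ is determined by its entries on the deleted set, since the difference of two such vectors is a near-relation.
So there are at most $3^{g(S)}$ of them.

Let $\E_p$ be the expectation when each $n$ is put in $S$ independently with probability $p_n$.
The sum is at most $\E_p3^g$.
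For $0\le x\le1$ we have $1-p+p3^x\le1+2px\le3^{2px}$.
Averaging over one coordinate keeps the increments in the other coordinates within $[0,1]$.
We may therefore apply this inequality to one coordinate after another, and obtain $\E_p3^g\le3^{\E_{2p}g}$.

Since $\sum2p_n\ll K/\log K$, the event $|S|>K$ has probability $O(e^{-K/2})$ under $\E_{2p}$.
If $|S|\le K$, Proposition \ref{pL} gives $\int_0^1g(S)\,d\alpha\le K^{-2}$.
Hence $\int_0^1\E_{2p}g\,d\alpha\ll K^{-2}$.
For almost all $\alpha$, it follows that $\E_{2p}g\le1$ for all large $K$.
\end{proof}

We define $\mathfrak A$ as the set of $\alpha\in\mathfrak S_{3/2}$ for which the conclusions of Theorem \ref{tL} and Proposition \ref{pW} hold.
It has measure one.

\section{The density function}\label{s3}
From now on, $\alpha$ is as in (A), (B) or (C).
Let $\chi$ be a Haar-random character of the discrete multiplicative group generated by the numbers $n+\alpha$.
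Put $X_n=\chi(n+\alpha)$ and $X^m=\prod X_n^{m_n}$.
Then $\E X^m$ is $1$ if $\Lambda_m=0$, and $0$ otherwise.
In cases (A) and (B), the $X_n$ are independent and uniform on the unit circle.
In case (C), they have the same law as the variables of \cite{Mine2}.

\begin{lemma}\label{lmom}
For each fixed $k\ge1$,
\[
\E\Big|\sum b_nX_n\Big|^{2k}\ll\Big(\sum|b_n|^2(n+1)^\epsilon\Big)^k.
\]
In cases {\rm(A)} and {\rm(B)}, the left-hand side is at most $k!(\sum|b_n|^2)^k$ for all $k$.
\end{lemma}

\begin{proof}
The moment is at most $\sum r(n_1,\dots,n_k)\prod|b_{n_i}|^2$, where $r$ counts the $k$-tuples with the same value of $\prod(n_i+\alpha)$.
In cases (A) and (B), $r\le k!$.
In case (C), let $P\in\Z[x]$ be the minimal polynomial of $-\alpha$.
Taking norms shows that these tuples have the same non-zero value of $\prod P(n_i)$.
The divisor bound gives $r\ll\prod(n_i+1)^\epsilon$.
\end{proof}

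Thus $\bL(\sigma)=\sum e^{2\pi i\lambda n}X_n(n+\alpha)^{-\sigma}$ and all its derivatives converge in $L^p$ for every $p<\infty$ and $\sigma>1/2$.
For $z=(z_0,z_1)\in\C^2$, put $\xi=|z|$ and
\begin{gather*}
f_z=\RE\left(\overline{z_0}\,\bL(\sigma)+\overline{z_1}\,\bL'(\sigma)\right)=\RE\sum_nc_nX_n,\\
c_n=e^{2\pi i\lambda n}\left(\overline{z_0}-\overline{z_1}\log(n+\alpha)\right)(n+\alpha)^{-\sigma}.
\end{gather*}
We have $c_n\ll\xi(n+1)^{-\sigma}\log(n+2)$.
For large $Y$, all but $O(Y/\log Y)$ integers $n\in(Y,2Y]$ satisfy
\begin{equation}\label{clow}
|c_n|\gg\xi Y^{-\sigma}(\log Y)^{-2}.
\end{equation}
This is clear if $|z_1|\le\xi/(10\log Y)$.
Otherwise it holds as soon as $|\log(n+\alpha)-z_0/z_1|\ge1/\log Y$.
The Fourier coefficients of $\exp(i\RE(bw))$ on $|w|=1$ have moduli $|J_l(|b|)|$, and by \cite{Lan} the Bessel functions satisfy
\begin{equation}\label{Bes}
|J_l(x)|\le0.8\,x^{-1/3}\qquad(l\in\Z,\ x>0).
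\end{equation}

\begin{proposition}\label{pdec}
We have $\E[X^me^{if_z}]\ll(1+\xi)^{-A}$, uniformly in $m$.
\end{proposition}

In case (C) we use large prime ideal factors of $n+\alpha$, as Cassels \cite{Cas} did.
We need two of them at a time.

\begin{lemma}\label{lpr}
Let $P\in\Z[x]$ be irreducible of degree $d\ge2$, and put $\kappa=1/(100d)$.
For large $Y$, at least $Y/5$ integers $n\in(Y,2Y]$ have the following property: $P(n)$ has prime factors $p>Y$ and $q>Y^\kappa$, possibly equal, with $\operatorname{lcm}(p,q)>Y^{1+\kappa}$.
\end{lemma}

\begin{proof}
Let $\varrho(l)$ be the number of roots of $P$ modulo $l$.
We use the classical facts $\varrho(p^j)\ll1$ and $\sum_{p\le y}\varrho(p)(\log p)/p=\log y+O(1)$; see \cite{Nag}.
If $P_y(n)$ is the largest divisor of $P(n)$ composed of primes $p\le y$, they give
\[
\sum_{Y<n\le2Y}\log P_y(n)\le Y\log y+O(Y)\qquad(2\le y\le Y).
\]
Hence $P_Y(n)\le Y^{3/2}$ and $P_{Y^\kappa}(n)\le Y^{10\kappa}$ for at least $(7/30-o(1))Y$ values of $n$.
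For each of them, $P(n)$ has a prime factor $p>Y$.
If there is no suitable $q$, then $p\le Y^{1+\kappa}$ and $|P(n)|=p^jP_{Y^\kappa}(n)$.
Since $|P(n)|\asymp Y^d$, this forces $j\ge d$, and then $p\ll Y$.
Each such prime accounts for at most $d$ values of $n$, so $O(Y/\log Y)$ values are lost.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pdec}]
We may suppose that $\xi$ is large.
In cases (A) and (B), the result follows from independence, \eqref{Bes}, and \eqref{clow} with $Y=\xi^{1/(2\sigma)}$.

In case (C), we first truncate $f_z$ at $n\le\xi^{C(A)}$, at a cost $O(\xi^{-A})$.
Let $P$ be the minimal polynomial of $-\alpha$, put $\gamma=\kappa(2\sigma-1)/8$, and define $Y$ by $\xi=Y^{\sigma+\gamma}$.
By \eqref{clow}, at least $Y/6$ of the integers $n$ in Lemma \ref{lpr} have $|c_n|\ge Y^{\gamma/2}$.
For each of them, fix primes $p(n),q(n)$ as in that lemma, and put
\[
I(n)=\{0\le l<Y^{1+\kappa/2}:l\equiv n\bmod p(n)\}.
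\]
Say that $n$ \emph{blocks} $n'$ if $q(n')\mid P(l)$ for some $l\in I(n)$.
There are $O(Y^{\kappa/2})$ such $l$, and each $P(l)$ has $O(1)$ prime factors exceeding $Y^\kappa$.
Each of these primes divides $P(n')$ for $O(Y^{1-\kappa})$ values of $n'$.
So $n$ blocks $O(Y^{1-\kappa/2})$ integers.
For any fixed $h$, a random choice therefore gives distinct $n_1,\dots,n_h$, none of which blocks another.

Choose prime ideals of $\mathbb Q(\alpha)$ above $p(n_j)$ and $q(n_j)$ which divide $n_j+\alpha$, and let $v_j$ and $v_j'$ be their valuations.
Then $v_j(l+\alpha)\ne0$ exactly when $l\equiv n_j\bmod p(n_j)$, and similarly for $v_j'$.
For $u=(u_1,\dots,u_h)$ on the unit torus, put $u^{(l)}=\prod_ju_j^{v_j(l+\alpha)}$.
The substitution $X_l\mapsto u^{(l)}X_l$ preserves the law.
Averaging over $u$ and applying Cauchy's inequality, we get
\begin{equation}\label{CS}
\left|\E[X^me^{if_z}]\right|^2\le\int\Big|\E\exp\Big(i\RE\sum_lc_l(u^{(l)}-1)X_l\Big)\Big|\,du.
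\end{equation}
Only the progressions $l\equiv n_j\bmod p(n_j)$ contribute to the sum.
Write its real part as $g_1+g_2$, where $g_1$ contains the terms with $l<Y^{1+\kappa/2}$.
By Lemma \ref{lmom}, for fixed $k$,
\[
\|g_2\|_{2k}^2\ll_{h,k}\xi^2Y^{(1+\kappa/2)(1-2\sigma)-1+\gamma}=Y^{-\gamma}.
\]
So, with an error $O_h(\xi^{-2A})$, we may replace $e^{ig_2}$ by a Taylor polynomial whose degree does not depend on $h$.
This is a combination of monomials $X^{m'}$ whose coefficients have absolute sum $O(\xi^{C'})$, with $C'$ independent of $h$.

In $\bigcup_iI(n_i)$, the only $l$ with $v_j'(l+\alpha)\ne0$ is $n_j$.
Inside $I(n_j)$ this follows from the bound on the least common multiple, and elsewhere from the absence of blocking.
Also $u^{(n_j)}=u_j^{a_j}$ with $a_j\ge1$, since $p(n_i)>Y$ for all $i$.
Averaging over the substitutions attached to the $v_j'$ and using \eqref{Bes}, we find
\[
\left|\E[X^{m'}e^{ig_1}]\right|\le\prod_{j\le h}\left|c_{n_j}(u_j^{a_j}-1)\right|^{-1/3}.
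\]
Hence \eqref{CS} is $O_h(\xi^{-2A}+\xi^{C'}Y^{-h\gamma/6})$.
It remains to take $h$ large.
\end{proof}

\begin{corollary}\label{cden}
The pair $(\bL(\sigma),\bL'(\sigma))$ has a bounded density on $\C^2$.
The density $M_\sigma$ of $\bL(\sigma)$ is a smooth function of $\sigma>1/2$ with values in the Schwartz space.
\end{corollary}

\begin{proof}
Any derivative of $\E e^{if_z}$ in $\sigma$ and $z$ is a sum of terms $\E[We^{if_z}]$ multiplied by polynomials in $z,\overline z$.
Here $W$ is a product of some $\bL^{(j)}(\sigma)$ and their conjugates.
By Lemma \ref{lmom}, truncating the factors of $W$ at a suitable power of $\xi$ costs $O(\xi^{-A})$.
We then expand $W$ into monomials and apply Proposition \ref{pdec} with a larger $A$.
Thus all the derivatives decrease rapidly in $z$, and Fourier inversion gives the result.
\end{proof}

\section{Mean values of the Lerch zeta-function}\label{s4}
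Put $\cL=\log T$ and $\tau=\tau(\sigma)$.
Let $\E_T$ be the average over $1\le t\le T$.
Under $\E_T$, we read $X_n$ as $(n+\alpha)^{-it}$ and $\bL^{(j)}(\sigma)$ as $L^{(j)}(\sigma+it)$.
The aim of this section is the following result.

\begin{theorem}\label{tch}
We have $\E_Te^{if_z}=\E e^{if_z}+O(\cL^{-A})$ uniformly for $|z|\le\cL^{\tau-\epsilon}$.
\end{theorem}

Let $L_N$ be the sum of the terms with $n<N$ in the series for $L$.

\begin{lemma}\label{ltr}
Let $C,\gamma>0$ be fixed and $1\le N\le\cL^C$.
\begin{itemize}
\item[(i)] For $j=0,1,2$, we have $\E_T|L^{(j)}-L_N^{(j)}|^2\ll N^{1/2-\sigma}$.
\item[(ii)] Take $\nu=3/2$ in case {\rm(A)} and $\nu=1$ in case {\rm(C)}.
Let $Q=\sum a_mX^m$, where $m\in\Z^N$, $\|m\|_1\le k\le\cL^{1/\nu-\gamma}$ and $\sum|a_m|\le\cL^{Ck}$.
Then $\E_TQ=\E Q+O(T^{-1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we argue as in \cite[Proposition 3.3]{Mine}.
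We may take $0<\lambda\le1$.
By \cite[Theorems 3.1.2 and 3.1.3]{LG}, $L=L_{T/\lambda}+O(T^{1-\sigma}/t)$ for $2\pi\le t\le T+1$.
The mean value theorem of \cite{MV} then gives $\int_{1/2}^{T+1}|L-L_N|^2dt\ll TN^{1-2\sigma}$.
For the derivatives we use Cauchy's formula on circles of radius $\min(1/2,(2\sigma-1)/4)$.

For (ii), note that $\E_TX^m\ll(T|\Lambda_m|)^{-1}\le T^{-1+o(1)}$ if $\Lambda_m\ne0$, by \eqref{type}.
\end{proof}

By (i), in proving Theorem \ref{tch} we may replace $f_z$ on both sides by $f=\RE\sum_{n<N}c_nX_n$, where $N=\cL^C$ and $C$ is large.
Let $E_k(x)=\sum_{j<k}(ix)^j/j!$, so that $|e^{ix}-E_k(x)|\le|x|^k/k!$ for real $x$.

\begin{proof}[Proof of Theorem \ref{tch} in case {\rm(B)}]
This is the moment method of \cite{LLR}.
Put $k=\lceil\cL^{1/\nu-\epsilon/2}\rceil$.
By Lemma \ref{lmom},
\[
(\E f^{2k})^{1/(2k)}\le\sum_{n<k}|c_n|+\Big(k\sum_{n\ge k}|c_n|^2\Big)^{1/2}\ll\xi k^{1-\min(\sigma,1)}(\log k)^2=o(k).
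\]
Hence $\E f^{2k}/(2k)!\le2^{-k}$.
We conclude by applying Lemma \ref{ltr}(ii) to $f^{2k}$ and to $E_{2k}(f)$.
\end{proof}

\begin{proof}[Proof in case {\rm(C)}]
Write $f=f_1+f_2$, where $f_1$ contains the terms with $n<\cL^2$.
Trivially $|f_1|\le\cL^{1-\epsilon/2}$.
So $e^{if_1}=E_k(f_1)+O(2^{-k})$ everywhere, with $k=\lceil\cL^{1-\epsilon/4}\rceil$.
For fixed $l$, Lemmas \ref{lmom} and \ref{ltr}(ii) show that $\E f_2^{2l}$ and $\E_Tf_2^{2l}$ are $O(\cL^{-\epsilon l})$.
We take $l>A/\epsilon$ and apply Lemma \ref{ltr}(ii) to $E_k(f_1)E_{2l}(f_2)$.
\end{proof}

\begin{proof}[Proof in case {\rm(A)}]
The range $\xi\le\cL^{1/4}$ is covered by case (B), since $\mathfrak A\subset\mathfrak S_{3/2}$.
For $\xi>\cL^{1/4}$, it suffices by Proposition \ref{pdec} to prove $\E_Te^{if}\ll\cL^{-A}$.
Put $K=\lfloor\cL/(\log\cL)^3\rfloor$, so that $\eta_K=T^{-o(1)}$, and put $Y=\xi^{1/\sigma}\le\cL^{1-\epsilon/\sigma}$.
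Write $f=f_1+f_2+f_3$ according to the ranges
\[
n<K,\qquad K\le n<\cL^{4/3},\qquad\cL^{4/3}\le n<N.
\]

\emph{The first range.}
Expand $e^{if_1}=\sum_{m\in\Z^K}a_mX^m$, where $|a_m|=\prod|J_{m_n}(|c_n|)|$.
The bound $|J_l(x)|\le\min(1,x^{|l|}/|l|!)$ gives $\sum|a_m|\le\cL^{O(K)}=T^{o(1)}$.
It also shows that the terms with $|m|>B/2$ contribute $O(T^{-1})$, because $B$ exceeds every power of $\cL$.
By Theorem \ref{tL}, the remaining frequencies $\Lambda_m$ are more than $\eta_K$ apart.
By \eqref{clow} at the scale $Y/(\log Y)^5$, there are $\gg Y/(\log Y)^5$ integers $n<K$ with $|c_n|\ge1$.
Using \eqref{Bes}, we obtain for some $b>0$, uniformly in $\omega\in\R$,
\begin{equation}\label{head}
\E_T[e^{if_1}e^{i\omega t}]\ll\max_m|a_m|+T^{-1/2}\ll\exp\left(-bY/(\log Y)^5\right).
\end{equation}

\emph{The other ranges.}
Let $V_2$ and $V_3$ be the sums of $|c_n|^2$ over the second and third ranges.
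For a small fixed $\gamma>0$,
\begin{gather*}
V_2+V_3\ll Y(Y/K)^{2\sigma-1}(\log\cL)^2\ll Y\cL^{-2\gamma},\\
V_3\ll\xi^2\cL^{4(1-2\sigma)/3}(\log\cL)^2\ll\cL^{2/3-2\gamma}.
\end{gather*}
Put $k_2=\lceil Y\cL^{-\gamma}\rceil$ and $k_3=\min(k_2,\lceil\cL^{2/3-\gamma}\rceil)$.
Then $k_j\ge\cL^\gamma$ and $V_j=o(k_j)$.
By Lemmas \ref{lmom} and \ref{ltr}(ii),
\begin{equation}\label{f3}
\E_T|e^{if_3}-E_{k_3}(f_3)|^2\ll V_3^{k_3}/k_3!+T^{-1/2}\ll2^{-k_3}.
\end{equation}

In the second range we have $\xi n^{1-\sigma}\le\cL^{1-\epsilon/2}$.
This uses $\tau\le(4\sigma-1)/3$ if $\sigma\le1$, and $\tau\le\sigma$ if $\sigma>1$.
Hence $4|c_n|\le p_n\le1/2$.
Since $e^x\le(1+x)e^{x^2}$ for $|x|\le1/2$,
\[
\E_Te^{\pm4f_2}\le e^{16V_2}\,\E_T\prod_{K\le n<\cL^{4/3}}\left(1\pm4\RE(c_nX_n)\right).
\]
We expand the product.
The terms with $|\Lambda_m|\le\eta_K/2$ contribute at most $3$, by Proposition \ref{pW}.
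The others contribute $\ll(T\eta_K)^{-1}\prod(1+p_n)=o(1)$.
As $|x|^k/k!\le2^{-k}e^{2|x|}$, it follows that
\begin{equation}\label{f2}
\E_T|e^{if_2}-E_{k_2}(f_2)|^2\ll4^{-k_2}e^{16V_2}\ll2^{-k_2}.
\end{equation}

By \eqref{f3}, \eqref{f2} and Cauchy's inequality,
\[
\E_Te^{if}=\E_T[e^{if_1}E_{k_2}(f_2)E_{k_3}(f_3)]+O(\cL^{-A}).
\]
The product $E_{k_2}(f_2)E_{k_3}(f_3)$ is a combination of functions $e^{i\omega t}$ whose coefficients have absolute sum $\exp(O(Y\cL^{-\gamma}\log\cL))$.
The result now follows from \eqref{head}.
\end{proof}

From now on, we put $\delta=\cL^{-\tau+2\epsilon}$.

\begin{corollary}\label{ctest}
The following hold for $t$ uniform in $[1,T]$.
\begin{itemize}
\item[(i)] The event $|L|+|L'|+|L''|>\cL^\epsilon$ has probability $O(\cL^{-A})$.
\item[(ii)] If $\Phi$ is smooth on $\C^2$ and its derivatives of each order $j\ge0$ are $O_j(\cL\delta^{-j})$, then $\E_T\Phi(L,L')=\E\Phi(\bL,\bL')+O(\cL^{-A})$.
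\item[(iii)] If $R$ is a box in $\C^2=\R^4$ with all sides at least $\delta$, then the event $(L,L')\in R$ has probability $O(\operatorname{vol}R)$.
\end{itemize}
\end{corollary}

\begin{proof}
For $N=\cL^C$, every fixed moment of $L_N^{(j)}$ is bounded, by Lemmas \ref{lmom} and \ref{ltr}(ii).
With Lemma \ref{ltr}(i) and Markov's inequality, this gives (i).
The same bound holds for the model.
In (ii) we may therefore cut $\Phi$ off smoothly outside the ball of radius $\cL$.
Its Fourier transform is then $O_j(\cL^5(1+\delta|z|)^{-j})$ for all $j$.
So the range $|z|>\cL^{\tau-\epsilon}$ is negligible in the inversion formula, and Theorem \ref{tch} applies to the rest.
For (iii), apply (ii) to a smooth majorant supported within $\delta$ of $R$, and use Corollary \ref{cden}.
\end{proof}

\section{Proof of Theorem \ref{tD}}\label{s5}
Write $L(\sigma+it)=x(t)+iy(t)$.
It suffices to compare the probability of the quadrant $x\le x_0$, $y\le y_0$ with its value for $\bL(\sigma)$, uniformly in $x_0,y_0$.
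This also identifies $P_\sigma$ as the law of $\bL(\sigma)$.
The range $0\le t\le1$ contributes $O(1/T)$.

Fix a smooth function $\Psi$ with $\Psi(u)=0$ for $u\ge1$ and $\Psi(u)+\Psi(-u)=1$.
Put $\Theta=1_{(-\infty,0]}-\Psi$.
Then $\Theta$ has integral zero, so both $\Theta$ and $\Theta_1(u)=\int_{-\infty}^u\Theta$ vanish outside $[-1,1]$.
With $u=(x-x_0)/\delta$ and $v=(y-y_0)/\delta$, the indicator of the quadrant is
\[
\Psi(u)\Psi(v)+\Theta(u)\Psi(v)+\Psi(u)\Theta(v)+\Theta(u)\Theta(v).
\]
By Corollary \ref{ctest}(ii), the two means of the first term differ by $O(\cL^{-A})$.
In the model, each of the other terms has mean $O(\delta^2)$.
To see this, integrate by parts once against the Schwartz function $M_\sigma$.
By Corollary \ref{ctest}(i) and (iii), $\E_T[\Theta(u)\Theta(v)]\ll\delta^2\cL^{2\epsilon}$.

It remains to bound $\E_T[\Theta(u)\Psi(v)]$, the third term being symmetric.
We have
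\[
\Theta(u)=\frac{\delta\,\Theta(u)}{x'^2+\delta}+\frac{\delta x'}{x'^2+\delta}\,\frac d{dt}\Theta_1(u)
\]
almost everywhere.
Multiplying by $\Psi(v)$ and integrating the last term by parts in $t$, we get
\[
\E_T[\Theta(u)\Psi(v)]\ll\E_T\left[1_{|u|\le1}\frac{\delta(1+|x''|)}{x'^2+\delta}\right]+\delta^{-1/2}\,\E_T\left[1_{|u|,|v|\le1}|y'|\right]+\frac1T.
\]
The event in Corollary \ref{ctest}(i) is negligible here, by Cauchy's inequality and Lemma \ref{ltr}(i) with $N=1$.
Outside it, we apply Corollary \ref{ctest}(iii), noting that $x'+iy'=iL'$.
For each $j\in\Z$, the set where $|u|\le1$ and $j\le x'/\sqrt\delta<j+1$ then has probability $O(\delta^{3/2}\cL^{2\epsilon})$.
The set where $|u|,|v|\le1$ has probability $O(\delta^2\cL^{2\epsilon})$.
Therefore
\[
\E_T[\Theta(u)\Psi(v)]\ll\delta^{3/2}\cL^{3\epsilon}\Big(1+\sum_{j\in\Z}\frac1{1+j^2}\Big)\ll\cL^{-3\tau/2+6\epsilon}.
\]
Since $\epsilon$ is arbitrary, the theorem follows. \qed

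\section{Proof of Theorem \ref{tZ}}\label{s6}
The smoothness of $\varphi_a$ follows from Corollary \ref{cden}.
As in \cite{LLR,Mine}, we count zeros by Littlewood's lemma.
The input is the following mean value.

\begin{proposition}\label{plog}
We have $\E_T\log|L(\sigma+it)-a|=\varphi_a(\sigma)+O(\delta^2\cL^{3\epsilon})$.
\end{proposition}

Put $G(s)=\alpha^s(L(s)-a)$.
Since $\alpha<1$, we have $|G(s)-1|\le1/2$ when $\RE s$ is large.

\subsection{Moments of the logarithm}
The next lemma follows the method of \cite[Section 5]{LLR} and \cite[Section 6.1]{Mine}.

\begin{lemma}\label{llog}
For each fixed $k\ge1$, we have $\E_T|\log|L(\sigma+it)-a||^k\ll1$.
\end{lemma}

\begin{proof}
Choose $\sigma_0$ large and $R_1<R_2<R_3<\sigma_0-1/2$, so that the disc of radius $R_1$ about $\sigma_0+in$ contains $\sigma+it$ for $n\le t\le n+1$.
For $n>\sigma_0+1$, let $G_n$ be $2$ plus the maximum of $|G|$ on the concentric disc of radius $R_2$.
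By Jensen's formula and the Borel--Carath\'eodory theorem, on the smallest disc we have
\[
\log|G(s)|=\sum_\rho\log|s-\rho|+O(\log G_n),
\]
where $\rho$ runs over $O(\log G_n)$ zeros in the second disc.
By Minkowski's inequality,
\[
\int_n^{n+1}|\log|G(\sigma+it)||^k\,dt\ll(\log G_n)^k\ll G_n^2.
\]
By subharmonicity, $G_n^2\ll1+\iint|G|^2$, the integral being over the disc of radius $R_3$.
These discs have bounded overlap, so Lemma \ref{ltr}(i) gives $\sum_{n\le T}G_n^2\ll T$.
The remaining bounded range of $t$ contributes $O(1)$, since $G$ has finitely many zeros near it.
\end{proof}

\subsection{Proof of Proposition \ref{plog}}
Let $\Phi(w)$ be $\log|w-a|$ times a smooth cut-off which equals $1$ for $2\delta\le|w-a|\le\cL$ and is supported in $\delta\le|w-a|\le2\cL$.
By Corollaries \ref{ctest}(ii) and \ref{cden},
\[
\E_T\Phi(L)=\varphi_a(\sigma)+O(\delta^2\log\cL).
\]
By Corollary \ref{ctest}(i) and (iii), the set where $\Phi(L)\ne\log|L-a|$ has probability $O(\delta^2\cL^{2\epsilon})$.
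By H\"older's inequality and Lemma \ref{llog}, it contributes $O((\delta^2\cL^{2\epsilon})^{1-1/k})$.
We take $k$ large. \qed

\subsection{Completion of the proof}
Let $n(u)$ be the number of zeros of $G$ with real part greater than $u$ and $1<t<T$.
Since $G$ has polynomial growth in vertical strips, $\arg G\ll\log T$ on the horizontal sides, by \cite[Section 9.4]{Tit}.
Littlewood's lemma \cite[Section 9.9]{Tit} then gives, for $\sigma'=\sigma\pm\delta$,
\[
2\pi\int_\sigma^{\sigma'}n(u)\,du=\int_1^T\log\left|\frac{G(\sigma+it)}{G(\sigma'+it)}\right|dt+O(\log T).
\]
We have $\cL^{\tau(\sigma')}\asymp\cL^{\tau(\sigma)}$.
By Proposition \ref{plog} and Taylor's theorem, the right-hand side is
\[
-(\sigma'-\sigma)\left(\varphi_a'(\sigma)+\log\alpha\right)T+O(T\delta^2\cL^{3\epsilon}).
\]
Since $n(u)$ is non-increasing, the two choices of sign show that both $n(\sigma)$ and $n(\sigma-0)$ equal
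\[
-\frac T{2\pi}\left(\varphi_a'(\sigma)+\log\alpha\right)+O\left(T\cL^{-\tau(\sigma)+5\epsilon}\right).
\]
Finally, $N_a(T,\sigma_1,\sigma_2)=n(\sigma_1)-n(\sigma_2-0)+O(1)$ and $\tau(\sigma_1)\le\tau(\sigma_2)$.
This proves Theorem \ref{tZ}. \qed

\appendix
\section{Necessity of a Diophantine condition}

\begin{proof}[Proof of Proposition \ref{pN}]
For any $\alpha\in(0,1)$, let $P^*_\alpha$ be the law of the series $\bL(\sigma)$ formed with independent uniform $X_n$.
It is rotation invariant, and it has a density by \eqref{Bes}.
For transcendental $\alpha$ it equals $P_\sigma$, by the Kronecker--Weyl theorem and Lemma \ref{ltr}(i), whose proof is valid for all $\alpha$.

For an integer $C\ge1$, let $\mathcal E_C$ be the set of $\alpha$ such that
\[
P_{\sigma,T}(R)\le P^*_\alpha(R)+C\psi(T)
\]
for all $T\ge C$ and all open rectangles $R$.
The left-hand side is lower semicontinuous in $\alpha$ and the right-hand side is continuous, so $\mathcal E_C$ is closed.
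It suffices to find a dense set which meets no $\mathcal E_C$.

For $j\ge1$ and $n\ge3$, let $\beta\in(0,1)$ be the root of $x^j(x+n)-1$.
These numbers are dense, since $\beta\to x_0$ if $0<x_0<1$, $n=\lceil x_0^{-j}\rceil$ and $j\to\infty$.
The polynomial is irreducible by Perron's criterion.
Hence $\prod_{i=0}^j(n_i+\beta)=1$ only when $(n_i)$ is a permutation of $(0,\dots,0,n)$.
For the parameter $\beta$, it follows that
\[
\int_\C w^{j+1}\,dP_\sigma(w)=\E\,\bL(\sigma)^{j+1}=(j+1)e^{2\pi i\lambda n}\ne0.
\]
If $\beta\in\mathcal E_C$, then Theorem \ref{tD} gives $P_\sigma(R)\le P^*_\beta(R)$ for all $R$.
Both are probability measures with densities, so they are equal.
This contradicts the rotation invariance of $P^*_\beta$.
\end{proof}

\end{document}
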